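\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{co}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\tE}{\tilde{\mathbb{E}}}
\newcommand{\tP}{\tilde{\mathbb{P}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Critical rates and exact order of $L^p$ convergence for a branching process in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W_n$ be the normalized population size of a supercritical branching process in a random environment, and let $W$ be its limit. For every $p>1$ we determine the critical value of $\rho$ for the convergence $\rho^n(W-W_n)\to0$ in $L^p$, assuming only that $W_n\to W$ in $L^p$. This is done under the quenched law for stationary ergodic environments, where we also characterize $L^p$ convergence, and under the annealed law for i.i.d.\ environments. Huang and Liu had found these values under additional conditions, without which their formulas fail for $p<2$. We also find the order of $W-W_n$ in $L^p$ up to constant factors: for every varying environment, hence under the quenched law, and under the annealed law when $p>2$, or when $p<2$ and either of two moment conditions holds.
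\end{abstract}

\section{Introduction and main results}
Let $\xi=(\xi_0,\xi_1,\dots)$ be a stationary ergodic sequence in a space $\Theta$, each point of which specifies a law on $\mathbb N_0=\{0,1,\dots\}$ with mean in $(0,\infty)$. The branching process in the random environment $\xi$ (BPRE) is given by
\[
Z_0=1,\qquad Z_{n+1}=\sum_{i=1}^{Z_n}X_{n,i}\quad(n\ge0),
\]
where, conditionally on $\xi$, the $X_{n,i}$ are independent and $X_{n,i}$ has the law specified by $\xi_n$. We write $\PP_\xi,\E_\xi$ for the \emph{quenched} law and expectation (given $\xi$), $\PP,\E$ for the \emph{annealed} ones, and $T$ for the shift of $\xi$. Put
\[
m_n=\E_\xi X_{n,1},\quad P_n=m_0\cdots m_{n-1},\quad Y_{n,i}=\frac{X_{n,i}}{m_n}-1,\quad Y_n=Y_{n,1},\quad \bar m_n(r)=\E_\xi|Y_n|^r,
\]
with $P_0=1$. The martingale $W_n=Z_n/P_n$ has an a.s.\ limit $W$. Our standing assumptions are that $\E\log m_0$ is well defined and
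\[
m:=\exp(\E\log m_0)\in(1,\infty],\qquad \PP(W_1=1)<1 .
\]
The second one only excludes the case $W_n\equiv1$. The letters $c,C$ denote positive constants, and $x_n\asymp y_n$ means that $cy_n\le x_n\le Cy_n$ for all $n$.

\medskip
We begin with quenched convergence. Huang and Liu (2014, \cite{HL}) proved that the condition $\E\log^+\bar m_0(p)<\infty$ is sufficient, and that it is necessary when $\xi$ is i.i.d.\ and $m<\infty$. To state a general criterion, fix $p>1$, let
\[
\psi(x)=x^2\quad(|x|\le1),\qquad \psi(x)=|x|^p\quad(|x|>1),
\]
and for $r\ge1$ consider the condition
\[
(C_r)\qquad\lim_{n\to\infty}\frac1n\log^+\bar m_n(r)=0\quad\text{a.s.}
\]

\begin{thm}[Criterion for quenched $L^p$ convergence]\label{T1}
Let $p>1$. Then $W_n\to W$ in $L^p(\PP_\xi)$ for almost all $\xi$ if and only if
\begin{equation}\label{series}
\sum_nP_n\,\E_\xi\psi(Y_n/P_n)<\infty\quad\text{a.s.}
\end{equation}
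If $m<\infty$, then \eqref{series} is equivalent to $(C_p)$. If $\xi$ is i.i.d.\ and $m\le\infty$, it is equivalent to $\E J(\log^+\bar m_0(p))<\infty$, where $J(x)=x/\E(x\wedge\log^+m_0)$, $J(0)=0$ and $J(\infty)=\infty$.
\end{thm}

Condition $(C_r)$ follows from $\E\log^+\bar m_0(r)<\infty$, and is equivalent to it for i.i.d.\ $\xi$. In general it is strictly weaker. Indeed, let $\xi$ be a stationary irreducible birth and death chain on $\mathbb N_0$ with $\E\xi_0=\infty$. Let $X_{n,i}$ equal $2^{\xi_n+1}$ with probability $2^{-\xi_n}$, and $0$ otherwise. Then $\log^+\bar m_n(p)=(p-1)\xi_n\log2+O(1)$ has infinite mean, but it is $o(n)$ by the ergodic theorem applied to $\xi_{n+1}-\xi_n$.

\medskip
The quenched critical value $\bar\rho_c$ is the supremum of the $\rho$ for which $\rho^n(W-W_n)\to0$ in $L^p(\PP_\xi)$. It was shown in \cite{HL} that $\bar\rho_c=m^{1/2}$ if $\E\log^+\bar m_0(p\vee2)$ and $\E\log^-\bar m_0(p\wedge2)$ are finite. Xiao, Wei and Li (2026, \cite{XWL}) extended this to multi-type processes under the analogous conditions. When $p<2$ and only $\E\log^+\bar m_0(r)<\infty$ is known for some $r\in[p,2)$, these works leave $\bar\rho_c$ between $m^{1-1/r}$ and $m^{1/2}$. The next theorem covers all cases.

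\begin{thm}[Quenched critical rate]\label{T2}
Let $p>1$ and suppose that $W_n\to W$ in $L^p(\PP_\xi)$ for almost all $\xi$. Let $\bar\alpha=\sup\{r\in[1,2]:(C_r)\text{ holds}\}$. Then a.s.
\[
\limsup_{n\to\infty}\big(\E_\xi|W-W_n|^p\big)^{\frac1{pn}}=\frac1{\bar\rho_c},\qquad
\bar\rho_c=\begin{cases}m^{1-1/\bar\alpha}&\text{if }m<\infty,\\ \infty&\text{if }m=\infty.\end{cases}
\]
The upper limit is a limit if $\bar\alpha=2$ or $m=\infty$, and in particular if $p\ge2$.
\end{thm}

Thus $\bar\rho_c$ is the same for all $p$ for which convergence holds. The exponent $1-1/\bar\alpha$ agrees with the a.s.\ rate found by Asmussen (1976, \cite{As}) for the Galton--Watson process. Theorem \ref{TV} below gives $\E_\xi|W-W_n|^p$ itself, up to factors independent of $n$.

\medskip
For the annealed law we take $\xi$ i.i.d.\ and write
\[
\Lambda(s)=\E m_0^{-s}\in(0,\infty].
\]
Guivarc'h and Liu (2001, \cite{GL}) proved that $W_n\to W$ in $L^p(\PP)$ if and only if
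\begin{equation}\label{GL}
\E W_1^p<\infty\quad\text{and}\quad\Lambda(p-1)<1 .
\end{equation}
For $p\ge2$ the annealed critical value is $\rho_c=(\Lambda(p-1)\vee\Lambda(p/2))^{-1/p}$, by \cite{HL}. For $p\in(1,2)$, \cite{HL} gives $\rho_c=\Lambda(p/2)^{-1/p}$ under three more conditions:
\begin{equation}\label{extra}
\E(\E_\xi W_1^2)^{p/2}<\infty,\qquad \E m_0^{-p/2}\log m_0>0,\qquad \E m_0^{-p/2-1}Z_1\log^+Z_1<\infty .
\end{equation}
We remove all three.

\begin{thm}[Annealed critical rate]\label{T3}
Let $\xi$ be i.i.d., let $p\in(1,2)$ and assume \eqref{GL}. Let $\alpha=\sup\{r\in[p,2]:\E(\E_\xi W_1^r)^{p/r}<\infty\}$. Then
\[
\rho_c^{-p}=\limsup_{n\to\infty}\big(\E|W-W_n|^p\big)^{1/n}=\min_{p-1\le s\le p-p/\alpha}\Lambda(s).
\]
\end{thm}

That the upper limit is at most this minimum follows from the sufficient conditions in \cite{HL}; the reverse inequality is the new part. A similar minimization occurs in the work of Alsmeyer, Iksanov, Polotsky and R\"osler (2009, \cite{AIPR}) on branching random walks, whose necessary condition does not involve the moment index $\alpha$. For branching random walks in a random environment, see Wang and Huang \cite{WH}.

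\medskip
We next go below the exponential scale. Let
\[
L_n=\min_{0\le k\le n}P_k,\qquad \phi(k)=\E\big(Y_{0,1}^2+\dots+Y_{0,k}^2\big)^{p/2}\quad(k\in\mathbb N_0),
\]
and extend $\phi$ to $[0,\infty)$ by linear interpolation. Note that $\phi$ involves only one generation.

\begin{thm}[Annealed exact order]\label{T4}
Let $\xi$ be i.i.d.\ and assume \eqref{GL}.
\begin{itemize}
\item[(a)] Let $p>2$ and $\gamma=\Lambda(p-1)\vee\Lambda(p/2)$. Then $\E|W-W_n|^p\asymp\gamma^n$ if $\Lambda(p-1)\ne\Lambda(p/2)$, and $\E|W-W_n|^p\asymp(n+1)\gamma^n$ otherwise.
\item[(b)] Let $p\in(1,2)$ and assume one of the conditions
\[
\text{\rm(H1)}\ \ \Lambda(s)<\infty\text{ for some }s>p/2;\qquad\text{\rm(H2)}\ \ \E(\E_\xi W_1^2)^{p/2}<\infty .
\]
Then
\begin{equation}\label{order}
\E|W-W_n|^p\asymp\E\big[P_n^{-p}L_n\,\phi(P_n/L_n)\big].
\end{equation}
\item[(c)] For each $p\in(1,6/5)$ there is a BPRE satisfying \eqref{GL} and $\Lambda(p/2)<\infty$ for which \eqref{order} is false.
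\end{itemize}
\end{thm}

For $p=2$, orthogonality gives $\E|W-W_n|^2=c\Lambda(1)^n$. Condition (H1) concerns only the offspring mean, and holds whenever $m_0$ is bounded away from $0$. By (c), formula \eqref{order} needs some hypothesis; we do not determine the exact order when both (H1) and (H2) fail. Under (H2) the formula can be evaluated, and this decides what happens at $\rho=\rho_c$.

\begin{co}[The regimes for $p<2$]\label{C5}
Let $\xi$ be i.i.d., let $p\in(1,2)$, and assume \eqref{GL} and {\rm(H2)}. Let $s_*$ minimize $\Lambda$ on $[p-1,p/2]$, and put $r_n=\Lambda(s_*)^{-n}\E|W-W_n|^p$.
\begin{itemize}
\item[(i)] If $\E m_0^{-p/2}\log m_0>0$ or $\E m_0^{1-p}\log m_0<0$, then $r_n\asymp1$. In all other cases $r_n\to0$.
\item[(ii)] Suppose that $\E m_0^{-s_*}\log m_0=0$ and $\E m_0^{-s_*}\log^2m_0<\infty$. Then $r_n\asymp(n+1)^{-1/2}$ if $s_*\in\{p-1,p/2\}$, and $r_n\asymp(n+1)^{-3/2}$ otherwise.
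\end{itemize}
\end{co}

The conditions \eqref{extra} fall within the first case of (i). The powers of $n$ in (ii) are those known for the survival probability of a subcritical BPRE \cite{GL,GKV}, and the comparison with $L_n$ is borrowed from that theory.

\medskip
Section \ref{S2} treats varying environments. Section \ref{S3} deduces the quenched results, Theorems \ref{T1} and \ref{T2}. The annealed results are proved in Section \ref{S4}.

\section{Branching process in a varying environment}\label{S2}
Here the environment is a deterministic sequence of offspring laws with means $m_n\in(0,\infty)$, and we drop the subscript $\xi$. Nothing else is assumed about this branching process in a varying environment (BPVE), not even that $P_n\to\infty$. Define
\[
\Psi_n(\lambda)=\sum_{k\ge n}P_k\,\E\psi\Big(\frac{Y_k}{\lambda P_k}\Big),\qquad\lambda_n=\inf\{\lambda>0:\Psi_n(\lambda)\le1\}.
\]

\begin{thm}[$L^p$ convergence and its exact order for BPVE]\label{TV}
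Let $p>1$. Then $W_n\to W$ in $L^p$ if and only if $\Psi_0(1)<\infty$. In that case $\E|W-W_n|^p\asymp\lambda_n^p$.
\end{thm}

\noindent\textbf{Remark.} The case $p=2$ is classical. For $p\neq2$, \cite{HL} gives a sufficient condition and a different necessary one. A criterion for $L^1$ convergence was obtained by Iyer (2026, \cite{Iy}). Orlicz norms such as $\lambda_n$ are known to govern the moments of sums of independent variables; see Lata\l a \cite{La}.

\medskip
We shall often use
\begin{equation}\label{scale}
a^{p\wedge2}\psi(x)\le\psi(ax)\le a^{p\vee2}\psi(x)\qquad(a\ge1).
\end{equation}
It shows that the finiteness of $\Psi_0(\lambda)$ does not depend on $\lambda$. If $\Psi_0(1)<\infty$, then either $\Psi_n\equiv0$, so that $\lambda_n=0$ and $W=W_n$, or else $\lambda_n>0$ and $\Psi_n(\lambda_n)=1$. We also put
\[
\Sigma_n(r)=\sum_{k\ge n}P_k^{1-r}\bar m_k(r).
\]

\begin{proof}[Proof of Theorem \ref{TV}]
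We may assume that every $\bar m_k(p)$ is finite, since otherwise both conditions fail. Then every $W_N$ is in $L^p$. Let
\[
\Delta_{k,i}=\frac{Y_{k,i}}{P_k},\qquad Q_{n,N}=\sum_{k=n}^{N-1}\sum_{i=1}^{Z_k}\Delta_{k,i}^2,\qquad Q_n=Q_{n,\infty}.
\]
Reveal the offspring numbers one particle at a time, generation after generation. This makes $W_N-W_n$ the terminal value of a uniformly integrable martingale with increments $\Delta_{k,i}$, $n\le k<N$, $i\le Z_k$. By Burkholder's square function inequality \cite{Bu},
\begin{equation}\label{burk}
c_p\,\E Q_n^{p/2}\le\sup_{N\ge n}\E|W_N-W_n|^p\le C_p\,\E Q_n^{p/2}.
\end{equation}
If $W_n\to W$ in $L^p$, the supremum equals $\E|W-W_n|^p$.

\emph{Case $p\ge2$.} Here $\psi(x)=x^2\vee|x|^p$. Hence $\Psi_0(1)<\infty$ if and only if $\Sigma_0(2)+\Sigma_0(p)<\infty$, and then $\lambda_n^p\asymp\Sigma_n(2)^{p/2}+\Sigma_n(p)$. Jensen's inequality and the superadditivity of $x^{p/2}$ give $\E Q_n^{p/2}\ge\Sigma_n(2)^{p/2}\vee\Sigma_n(p)$. This proves the necessity and the lower bound.

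The conditional variances of our martingale add up to $\sum_{k=n}^{N-1}W_k\bar m_k(2)/P_k$, whose $L^{p/2}$ norm is at most $\Sigma_n(2)\|W_N\|_p$. The Burkholder--Rosenthal inequality \cite{Bu} therefore gives
\[
\E|W_N-W_n|^p\le C\big(\Sigma_n(2)^{p/2}(\E W_N^p)^{1/2}+\Sigma_n(p)\big).
\]
If $\Psi_0(1)<\infty$, the case $n=0$ shows that $\E W_N^p$ is bounded. The upper bound follows.

\emph{Case $p<2$.} Separate the terms with $|\Delta_{k,i}|\le\lambda$ from the others. By subadditivity and the inequality $x^{p/2}\le1+x$, we get $(Q_n/\lambda^2)^{p/2}\le1+\sum_{k\ge n}\sum_{i\le Z_k}\psi(\Delta_{k,i}/\lambda)$. Thus
\[
\E Q_n^{p/2}\le\lambda^p(1+\Psi_n(\lambda)),
\]
which proves the sufficiency and the upper bound.

Conversely, suppose that $W_n\to W$ in $L^p$. Then $\PP(W>0)>0$, so the event $B=\{\inf_kW_k\ge\eps\}$ has positive probability for some $\eps>0$. For $s>0$ put
\[
f_k=1-\E e^{-s\Delta_{k,1}^2},\qquad F_n(s)=\sum_{k\ge n}P_kf_k,\qquad q=1-\E e^{-sQ_n}.
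\]
Telescoping, and using the subadditivity of $1-e^{-x}$, we find
\begin{align*}
q=\sum_{k\ge n}\E\big[e^{-sQ_{n,k}}\big(1-(1-f_k)^{Z_k}\big)\big]
&\ge\E[e^{-sQ_n};B]\sum_{k\ge n}(1-e^{-\eps P_kf_k})\\
&\ge(\PP(B)-q)(1-e^{-\eps F_n(s)}).
\end{align*}
Hence $q\ge c(1\wedge F_n(s))$, with $c$ independent of $n$ and $s$. Since $x^{p/2}$ is a constant multiple of $\int_0^\infty(1-e^{-tx})t^{-1-p/2}dt$, it follows that
\[
\lambda^{-p}\,\E Q_n^{p/2}\ge c\int_0^\infty\big(1\wedge F_n(t/\lambda^2)\big)t^{-1-p/2}dt\ge c\,(1\wedge\Psi_n(\lambda)).
\]
For the last step, integrate over $t\ge1$ if $F_n(\lambda^{-2})\ge1$. Otherwise integrate over $t\le1$ and use $\int_0^1(1-e^{-tx^2})t^{-1-p/2}dt\ge c\psi(x)$. Taking $n=0$ and $\lambda$ large shows that $\Psi_0$ is finite. Taking $\lambda=\lambda_n$ gives the lower bound.
\end{proof}

\section{Quenched convergence and its critical rate; Proofs of Theorems \ref{T1} and \ref{T2}}\label{S3}
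A bound on $\lambda_n$ controls the tail of $Y_n$ at a scale tied to $n$. The following lemma turns this into control at all scales. It is a variant of Tanny's zero-one law \cite{Ta}, and its proof is in the spirit of Feldman's proof of that law, given in \cite{LPP}.

\begin{lem}\label{erg}
Let $B_j$, $j\ge1$, be measurable subsets of $\Theta$, and let $0<a<b$. Suppose that, with positive probability, only finitely many pairs $(n,j)$ satisfy $aj\le n\le bj$ and $\xi_n\in B_j$. Then $K_n=\sup\{j:\xi_n\in B_j\}$ (with $\sup\emptyset=0$) is a.s.\ finite, and $K_n/n\to0$ a.s.
\end{lem}

\begin{proof}
Extend the stationary ergodic sequence of vectors $(\mathbf 1_{\{\xi_n\in B_j\}})_{j\ge1}$ to all $n\in\mathbb Z$. Call $t\in\mathbb Z$ \emph{good} if $\xi_{t+n}\notin B_j$ whenever $j\ge j_0$ and $aj\le n\le bj$. Fix $j_0$ so large that $0$ is good with positive probability. By the ergodic theorem, the good times a.s.\ have a positive density on each half-line. Hence the longest subinterval of $[-N,N]$ without a good time has length $o(N)$.

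Let $\eps>0$, and suppose that $\xi_n\in B_j$ with $n\ge0$ and $j\ge j_0\vee\eps n$. Then $[n-bj,n-aj]$ contains no good time. This interval has length $(b-a)j$ and lies in $[-N,N]$ for $N=(b+1/\eps)j$. So $j$ is bounded by an a.s.\ finite $j_1\geq j_0$ that does not depend on $n$. Thus $K_n\le j_1\vee\eps n$ for all $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The first assertion is Theorem \ref{TV} under $\PP_\xi$. Put $D(s)=\sum_nP_n^{-s}\bar m_n(p)$ for $s>0$, and recall that $P_n$ a.s.\ grows at least exponentially. When $P_n\ge1$, \eqref{scale} and the bounds $|x|^p-1\le\psi(x)\le|x|^p+1$ give
\[
P_n^{-p}\bar m_n(p)-1\le\E_\xi\psi(Y_n/P_n)\le P_n^{-(p\wedge2)}(1+\bar m_n(p)).
\]
Consequently, almost surely,
\begin{equation}\label{sandwich}
D((p\wedge2)-1)<\infty\ \Longrightarrow\ \Psi_0(1)<\infty\ \Longrightarrow\ D(p+1)<\infty .
\end{equation}

Let $m<\infty$. If $(C_p)$ holds, then $D(s)<\infty$ for all $s>0$. Conversely, if $D(p+1)<\infty$ a.s., then $\bar m_n(p)\le e^{n/b}$ for large $n$, where $1/b=(p+2)\log m$. Apply Lemma \ref{erg} with $a=b/2$ and $\{\xi_n\in B_j\}=\{\bar m_n(p)>e^j\}$. It gives $\log^+\bar m_n(p)\le K_n+1=o(n)$.

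Let $\xi$ be i.i.d. By Goldie and Maller \cite[Theorem 2.1]{GM}, $D(s)<\infty$ a.s.\ if and only if $\E J_s(\log^+\bar m_0(p))<\infty$, where $J_s$ is defined like $J$ with $s\log^+m_0$ in place of $\log^+m_0$. The ratio $J/J_s$ lies between $1$ and $s$, so \eqref{sandwich} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Theorem \ref{TV} it suffices to study $\lambda_n^{1/n}$.

\emph{The case $m=\infty$.} Let $r=p\wedge2$, and choose $N$ with $\PP(\Psi_0(1)\le N)>0$. Write $\Psi_0^{(k)}$ for the function $\Psi_0$ of the environment $T^k\xi$, so that $\Psi_k(\lambda)=P_k\Psi_0^{(k)}(\lambda P_k)$. For large $n$ there is $k\in[n/2,n]$ with $\Psi_0^{(k)}(1)\le N$ and $NP_k\ge1$. By \eqref{scale}, $\lambda_n\le\lambda_k\le N^{1/r}P_k^{1/r-1}$. Hence $\lambda_n^{1/n}\to0$.

\emph{Upper bound for $m<\infty$.} By Theorem \ref{T1}, $(C_p)$ holds, so $\bar\alpha\ge p\wedge2$. Let $r\in[p\wedge2,2]$ satisfy $(C_r)$, let $t=p\vee r$, and let $\rho<m^{1-1/r}$. Since $\psi(x)\le|x|^r+|x|^t$,
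\[
\Psi_n(\rho^{-n})\le\rho^{rn}\Sigma_n(r)+\rho^{tn}\Sigma_n(t)\to0 .
\]
Thus $\limsup\lambda_n^{1/n}\le m^{1/\bar\alpha-1}$.

\emph{Lower bound for $m<\infty$.} For some $\eps>0$, the indices $k$ with $\PP_\xi(|Y_k|>\eps)>\eps$ have a positive density. In particular $\lambda_n>0$ and $\Psi_n(\lambda_n)=1$. The first such index $k\ge n$ is $n+o(n)$, and it satisfies $\eps P_k\psi(\eps/(\lambda_nP_k))\le1$. Once $\eps P_k>1$, this means $\lambda_n^2\ge\eps^3/P_k$. So $\liminf\lambda_n^{1/n}\ge m^{-1/2}$, which settles the case $\bar\alpha=2$.

Let $\bar\alpha<2$, and suppose that $\limsup\lambda_n^{1/n}<m^{1/\bar\alpha-1}$ with positive probability. Then there is $b\in(\bar\alpha,2)$ such that, with positive probability, $\lambda_nP_n\le m^{n/b}$ for large $n$. Choose $\bar\alpha<r<s<a<b$. On this event, for large $n$ and $aj\le n\le bj$,
\[
\PP_\xi(|Y_n|>m^j)\le\PP_\xi(|Y_n|>\lambda_nP_n)\le\frac{\Psi_n(\lambda_n)}{P_n}=\frac1{P_n}\le m^{-sn/a}\le m^{-sj}.
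\]
So Lemma \ref{erg} applies with $\{\xi_n\in B_j\}=\{\PP_\xi(|Y_n|>m^j)>m^{-sj}\}$. It gives, almost surely,
\[
\bar m_n(r)\le m^{r(K_n+1)}+\sum_{j>K_n}m^{r(j+1)-sj}=e^{o(n)}.
\]
This is $(C_r)$, which contradicts $r>\bar\alpha$.
\end{proof}

\section{Annealed critical rate and exact order; Proofs of Theorems \ref{T3} and \ref{T4}}\label{S4}
From now on $\xi$ is i.i.d.\ and \eqref{GL} holds.

\subsection{Exact order: case $p>2$}
Recursions on the exponent similar to the one below are used in \cite{HL} and \cite{BD}, with a loss of powers of $n$.

\begin{proof}[Proof of Theorem \ref{T4}(a)]
Given $\xi$ and $Z_n$, the variable $P_n(W-W_n)$ is a sum of $Z_n$ independent centered variables with law $\PP_{T^n\xi}(W-1\in\cdot)$. Bound its $p$th moment above by the Marcinkiewicz--Zygmund inequality, and below by the power $p/2$ of its variance. As $T^n\xi$ is independent of $(P_n,Z_n)$, we get
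\[
\E|W-W_n|^p\asymp e_n(p/2),\qquad\text{where }e_n(t)=\E P_n^{-p}Z_n^t .
\]
Let $t\in(1,p/2]$ and $t'=1\vee(t-1)$. With $N_k=Y_{0,1}+\dots+Y_{0,k}$, we have
\begin{equation}\label{rec}
e_{n+1}(t)=\Lambda(p-t)e_n(t)+\E P_n^{-p}F_t(Z_n),\qquad F_t(k)=\E\, m_0^{t-p}\big((k+N_k)^t-k^t\big).
\end{equation}
Strict convexity gives $F_t(k)>0$ for $k\ge1$. The inequality $(1+x)^t\le1+tx+C(|x|^t+|x|^{t\wedge2})$ for $x\ge-1$, together with the Marcinkiewicz--Zygmund inequality, gives
\[
F_t(k)\le Ck^{t'}\E m_0^{t-p}W_1^t\le Ck^{t'}\E W_1^p .
\]
Hence $e_{n+1}(t)\le\Lambda(p-t)e_n(t)+Ce_n(t')$.

Put $a=\Lambda(p-1)$ and $b=\Lambda(p/2)$. Then $e_n(1)=a^n$, and $\Lambda(p-t)<a\vee b$ for $1<t<p/2$, by strict convexity. Induction on $\lceil t\rceil$ shows, for $1\le t<p/2$, that $e_n(t)=O(a^n)$ if $a\ge b$, and that $b^{-n}e_n(t)$ decays exponentially if $a<b$. The recursion with $t=p/2$ now gives the upper bounds.

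For the lower bounds, $e_n(p/2)\ge e_n(1)=a^n$, and $e_n(p/2)\ge b^n$ by \eqref{rec}. Finally let $a=b$. Since $e_n(t)=O(a^n)$ for some $t>1$, there is $K$ with $\E[P_n^{-p}Z_n;Z_n\le K]\ge a^n/2$ for all $n$. Then \eqref{rec} gives $e_{n+1}(p/2)\ge ae_n(p/2)+ca^n$, so $e_n(p/2)\ge c(n+1)a^n$.
\end{proof}

\subsection{Critical rate: case $p\in(1,2)$}
In the rest of the paper $1<p<2$, and
\[
\beta=1-p/2,\qquad g(x)=\phi(x)/x,\qquad R_n=P_n/L_n,\qquad d_n=\E P_n^{-p}\phi(Z_n).
\]
The concavity of $x^{p/2}$ shows that the increments $\phi(k+1)-\phi(k)$ decrease. So $\phi$ is increasing and concave, and $g$ is nonincreasing, and constant on $(0,1]$. Also $\phi(k)/k^{p/2}$ is nondecreasing in $k\ge1$, by Jensen's inequality, because the mean of $k+1$ numbers is the average of the means of their $k$-element subsets. Therefore
\begin{equation}\label{doubling}
cy^{-\beta}g(x)\le g(xy)\le g(x)\qquad(x,y\ge1).
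\end{equation}

\begin{lem}\label{Ld}
We have $\E|W-W_n|^p\asymp d_n$.
\end{lem}

\begin{proof}
Note that $d_n=\E Q_{n,n+1}^{p/2}$. Group the particles by their ancestor in the first generation and use the subadditivity of $x^{p/2}$. This gives $d_{n+1}\le\E[m_0^{-p}Z_1]\,d_n=\Lambda(p-1)d_n$. Hence $d_n\le\E Q_n^{p/2}\le\sum_{k\ge n}d_k\le Cd_n$. Now integrate \eqref{burk} over $\xi$.
\end{proof}

\begin{lem}\label{Lphi}
If $r=p$ or $p<r<\alpha$, then $\phi(k)\le Ck^{p/r}$. Moreover
\[
\limsup_{x\to\infty}\frac{\log\phi(x)}{\log x}=\frac p\alpha .
\]
\end{lem}

\begin{proof}
Subadditivity and Jensen's inequality give $\phi(k)\le k^{p/r}\E\bar m_0(r)^{p/r}$ for $r\in[p,2]$. This proves the first assertion, and the upper limit $\theta$ satisfies $p/2\le\theta\le p/\alpha$.

Suppose that $\theta<p/\alpha$, and pick $r\in(\alpha,2]$ with $\theta<p/r$. For $j\ge1$ let $q_j=\inf\{x\geq 0:\PP_\xi(|Y_0|>x)\le2^{-j}\}$. Then $\PP_\xi(|Y_0|\ge q_j)\ge2^{-j}$, so $\max_{i\le2^j}|Y_{0,i}|\ge q_j$ with quenched probability at least $1/2$. Thus $\E q_j^p\le2\phi(2^j)$. Integrating the quantile function gives $\bar m_0(r)\le\sum_j2^{-j}q_j^r$. Hence
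\[
\E\bar m_0(r)^{p/r}\le2\sum_j2^{-jp/r}\phi(2^j)<\infty,
\]
which contradicts $r>\alpha$.
\end{proof}

The next lemma reduces $d_n$ to a functional of the environment. For $u>0$ and $K\ge1$ put
\[
h_k(u)=\E_\xi\big[|Y_k|\big(1\wedge(|Y_k|/u)\big)\big],\qquad\delta_n(K)=\sum_{k<n}h_k(KP_k/L_n).
\]
Note that $h_k(u)\le\bar m_k(1+\eta)u^{-\eta}$ for $0<\eta\le1$.

\begin{lem}\label{Lq}
Almost surely, for all $n\ge0$ and $K\ge1$,
\[
\frac{1-2\delta_n(K)}{2K}\,P_ng(R_n)\le\E_\xi\phi(Z_n)\le P_ng(R_n).
\]
\end{lem}

\begin{proof}
We have $\pi_n:=\PP_\xi(Z_n>0)\le L_n$. Jensen's inequality on $\{Z_n>0\}$ gives $\E_\xi\phi(Z_n)\le P_ng(P_n/\pi_n)\le P_ng(R_n)$.

For the lower bound let $\lambda=K/L_n\ge1$. Split each $Y_{k,i}$ according to whether $|Y_{k,i}|\le\lambda P_k$ or not, and center both parts under $\PP_\xi$. This gives $W_n-1=N'+N''$, where
\[
\E_\xi N'^2\le\sum_{k<n}P_k^{-1}\E_\xi[Y_k^2;|Y_k|\le\lambda P_k],\qquad \E_\xi|N''|\le2\sum_{k<n}\E_\xi[|Y_k|;|Y_k|>\lambda P_k].
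\]
Since $(W_n-2\lambda)^+\le N'^2/\lambda+|N''|$, we obtain $\E_\xi(W_n\wedge2\lambda)\ge1-2\delta_n(K)$. Now use $\phi(y)\ge g(x)(y\wedge x)$ with $x=2\lambda P_n=2KR_n$, and $g(2KR_n)\ge g(R_n)/(2K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $I=[p-1,p-p/\alpha]$. For $r$ as in Lemma \ref{Lphi}, Jensen's inequality gives $d_n\le C\Lambda(p-p/r)^n$. The function $\Lambda$ is left-continuous and lower semicontinuous, so $\limsup d_n^{1/n}\le\min_I\Lambda$.

For the converse, let $\Theta_N$ be the set of states in which $1/N\le m_0\le N$ and $\bar m_0(p)\le N$, with $N$ so large that $\PP(\xi_0\in\Theta_N)>0$. Let $E_n=\{\xi_0,\dots,\xi_{n-1}\in\Theta_N\}$ and $K=(4nN)^{1/(p-1)}$. On $E_n$ we have $\delta_n(K)\le nNK^{1-p}=1/4$.

We use the classical cyclic shift argument (Spitzer \cite{Sp}). Shift $(\xi_0,\dots,\xi_{n-1})$ cyclically so that it starts at a minimizer of $k\mapsto\log P_k-\frac kn\log P_n$. The shifted sequence satisfies $L_n=1\wedge P_n$, and hence $g(R_n)=g(P_n)$. Cyclic shifts preserve $P_n$, $E_n$ and the law of the sequence. So Lemma \ref{Lq} gives
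\begin{equation}\label{cyc}
d_n\ge\frac1{4K}\E[P_n^{1-p}g(R_n);E_n]\ge\frac1{4Kn}\E[P_n^{-p}\phi(P_n);E_n].
\end{equation}

Let $s$ minimize $\Lambda_N(s)=\E[m_0^{-s};\xi_0\in\Theta_N]$ on $I$. Let $\E^*$ refer to the i.i.d.\ environment whose marginal law has density $m_0^{-s}\mathbf 1_{\Theta_N}/\Lambda_N(s)$ with respect to the original one. Put $v=\E^*\log m_0=-\Lambda_N'(s)/\Lambda_N(s)$. The function $\ell(y)=\log\phi(e^y)-(p-s)y$ is $1$-Lipschitz. By Jensen's inequality and the law of large numbers in $L^1$,
\[
\E[P_n^{-p}\phi(P_n);E_n]=\Lambda_N(s)^n\,\E^*e^{\ell(\log P_n)}\ge\Lambda_N(s)^ne^{\ell(vn)-o(n)}.
\]
We claim that $\limsup\ell(vn)/n=0$. This is clear if $v=0$. If $v<0$, then $s=p-1$ and $\ell$ is constant on $(-\infty,0]$. If $v>0$, then $s=p-p/\alpha$, and the claim follows from Lemma \ref{Lphi} and the Lipschitz property.

Thus \eqref{cyc} gives $\limsup d_n^{1/n}\ge\min_I\Lambda_N$. The continuous functions $\Lambda_N$ increase to $\Lambda$ and $I$ is compact, so $\min_I\Lambda_N\to\min_I\Lambda$. Lemma \ref{Ld} completes the proof.
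\end{proof}

\subsection{Exact order: case $p\in(1,2)$}
The right side of \eqref{order} is $a_n:=\E P_n^{1-p}g(R_n)$, and $d_n\le a_n$ by Lemma \ref{Lq}. For the reverse inequality we must be able to take $K$ independent of $n$.

When $\Lambda(s)<\infty$, let $\PP^{(s)}$ be the law of the i.i.d.\ environment with marginal density $m_0^{-s}/\Lambda(s)$. Put
\[
\tP=\PP^{(p-1)},\qquad S_n=\log P_n,\qquad M_n=\max_{0\le k\le n}S_k,\qquad G(y)=g(e^y).
\]
By time reversal, $(\log R_n,-\log L_n)$ has the same law as $(M_n,M_n-S_n)$. Splitting the path at its first maximum shows that under $\tP$ this law is $\sum_{k=0}^nu_k\otimes v_{n-k}$, where $u_0=v_0$ is the unit mass at $0$ and
\begin{align*}
u_n(dy)&=\tP(S_n>S_k\text{ for all }k<n,\ S_n\in dy),\\
v_n(dy)&=\tP(M_n=0,\ -S_n\in dy)=\tP(S_n\le S_k\text{ for all }k<n,\ -S_n\in dy).
\end{align*}
In particular $a_n=\Lambda(p-1)^n\tilde a_n$ with $\tilde a_n=\tE G(M_n)$. By \eqref{doubling}, $\tilde a_{n+1}\asymp\tilde a_n$. We recall a classical estimate.

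\begin{lem}\label{Lrw}
Let $u_n^*,v_n^*$ be the analogous measures for a centered random walk with finite positive variance. Then $\int e^{-ty}u_n^*(dy)$ and $\int e^{-ty}v_n^*(dy)$ are $\asymp(n+1)^{-3/2}$ for fixed $t>0$, and $\asymp(n+1)^{-1/2}$ for $t=0$.
\end{lem}

\begin{proof}
For $t=0$ these are the tails of the ladder epochs; see \cite[XII.7 and XVIII.5]{Fe}. For $t>0$, the Spitzer--Baxter identity \cite[XVIII.3]{Fe} reads
\[
\sum_{n\ge0}z^n\int e^{-ty}u_n^*(dy)=\exp\sum_{n\ge1}b_nz^n,\qquad b_n=\frac1n\E[e^{-tS_n};S_n>0].
\]
The local limit theorem (Gnedenko's for lattice walks, Stone's \cite{St} otherwise) gives $b_n\asymp n^{-3/2}$. Among $j$ indices with sum $n$, one is at least $n/j$. So the $n$th coefficient lies between $b_n$ and $C\sum_{j\ge1}j(n/j)^{-3/2}(\sum_kb_k)^{j-1}/j!\le Cn^{-3/2}$. The proof for $v_n^*$ is the same.
\end{proof}

For $i,j\in\mathbb N_0$ introduce the formal power series
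\[
U_i=\sum_nz^nu_n([i,i+1)),\quad V_j=\sum_nz^nv_n([j,j+1)),\quad B_i=\sum_nz^n\int G(y+i)\,u_n(dy),
\]
\[
V=\sum_jV_j,\qquad A_i=B_iV=\sum_nz^n\,\tE G(M_n+i),\qquad A=A_0=\sum_n\tilde a_nz^n .
\]
Write $F\preceq F'$ if $F\le CF'$ coefficient by coefficient, with $C$ independent of the indices $i,j,l$. By \eqref{doubling}, $A_i\preceq A_l\preceq e^{\beta(i-l)}A_i$ for $l\le i$. The next lemma bounds the cost of inserting a piece of path into the walk.

\begin{lem}\label{Lins}
Let $0\le l\le i$ and $j\ge0$ be integers.
\begin{itemize}
\item[(i)] We have $U_iA_l\preceq e^{\beta(i-l)}A$ and $V_jA\preceq A$.
\item[(ii)] Under {\rm(H1)} there is $b\in[0,\beta]$ such that, for each fixed $\eps>0$,
\[
U_iA_l\preceq e^{b(i-l)+\eps i}A\qquad\text{and}\qquad V_jA\preceq e^{(\eps-b)j}A .
\]
\end{itemize}
\end{lem}

\begin{proof}
Put $\kappa(s)=\Lambda(s)/\Lambda(p-1)=\tE e^{-(s-p+1)S_1}$. We first show that
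\begin{equation}\label{posdrift}
V_jA\preceq e^{-\beta j}A\qquad\text{if $\Lambda(s)<\Lambda(p/2)$ for some $s>p/2$.}
\end{equation}
Markov's inequality gives $v_n([j,j+1))\le e^{-\beta j}\kappa(s)^n$. Under $\PP^{(p/2)}$ the walk has positive drift, so $M_n-S_n$ is tight. Splitting a path of length $N$ at time $n$ and using \eqref{doubling}, we get
\[
\tilde a_N\ge c\,\tilde a_{N-n}\tE e^{-\beta M_n}=c\,\tilde a_{N-n}\kappa(p/2)^n\,\E^{(p/2)}e^{-\beta(M_n-S_n)}\ge c\,\tilde a_{N-n}\kappa(p/2)^n .
\]
Summing a geometric series of ratio $\kappa(s)/\kappa(p/2)$ gives \eqref{posdrift}.

(i) Choose $\eps_0>0$ with $\tP(\eps_0\le S_1\le1/\eps_0)>0$. Concatenate a path counted by $u_k([i,i+1))$, one step in $[\eps_0,1/\eps_0]$, and a path counted by $u_n(dy)$. The resulting path ends at a strict record, and $G(y+i)\le CG(S_{k+n+1})$. A given path arises from at most $1+1/\eps_0$ values of $k$, because the corresponding record heights $S_k$ lie in $[i,i+1)$ and are $\eps_0$-separated. Hence $zU_iB_i\preceq B_0$. Multiplying by $V$ and using $\tilde a_{n+1}\asymp\tilde a_n$ gives $U_iA_i\preceq A$, and the first bound follows.

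If $\PP(m_0<1)>0$, the same argument applies to the weak records of $-S$, with $G$ replaced by $1$. It gives $zV_jV\preceq V$, so $V_jA\preceq A$. If $m_0\ge1$ a.s., use \eqref{posdrift} instead.

(ii) If $\Lambda'(p/2)<0$, take $b=\beta$ and use (i) and \eqref{posdrift}. Otherwise, since $\Lambda(p-1)<\Lambda(0)$, there is $s_0\in(0,p/2]$ with $\Lambda'(s_0)=0$. Put $b_0=s_0-p+1\in(-1,\beta]$ and $b=b_0^+$. Lemma \ref{Lrw} applies under $\PP^{(s_0)}$, where
\[
u_n^*(dy)=\kappa(s_0)^{-n}e^{-b_0y}u_n(dy),\qquad v_n^*(dy)=\kappa(s_0)^{-n}e^{b_0y}v_n(dy).
\]
Comparing the values $t=\eps$ and $t=2$ in that lemma yields
\[
U_i\preceq e^{(b_0+\eps)i}\sum_{q\ge0}e^{-q}U_q,\qquad V_j\preceq e^{(\eps-b_0)j}\sum_{q\ge0}e^{-q}V_q .
\]
Multiply by $A$ and use (i). This gives $U_iA\preceq e^{(b+\eps)i}A$, which is the first bound for $l=0$. It also gives the second bound if $b_0\ge0$; if $b_0<0$, the second bound is contained in (i).

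Now let $1\le l\le i$. Cut a path counted by $U_i$ just before and just after its first entrance into $[l,\infty)$. The first piece has its maximum in $[q,q+1)$ for some $q<l$, and it ends below this maximum by an amount in $[d,d+1)$ for some $d\in\mathbb N_0$. The entrance step is then at least $d$. This has probability at most $Ce^{-(p-1)d}$, because $\tE e^{(p-1)S_1}<\infty$. The last piece is counted by $U_r$ for some $r\le i-l$. Thus
\[
U_i\preceq z\sum_{q<l}\ \sum_{d\ge0}\ \sum_{r\le i-l}e^{-(p-1)d}\,U_qV_dU_r .
\]
Multiply by $A_l$, and use in turn $U_qA_l\preceq U_qA_q\preceq A$, $V_dA\preceq A$, $U_rA\preceq e^{(b+\eps)r}A$ and $zA\preceq A$. We obtain $U_iA_l\preceq l\,e^{(b+\eps)(i-l)}A\preceq e^{b(i-l)+\eps i}A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(b)]
By Lemmas \ref{Ld} and \ref{Lq}, it suffices to find $K$ such that
\begin{equation}\label{goal}
\tE[g(R_n)\delta_n(K)]\le\tilde a_n/4\qquad\text{for all }n\ge1 .
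\end{equation}
Fix $k<n$. Let $L',R'$ be the quantities $L,R$ of the sequence $(\xi_{k+1},\dots,\xi_{n-1})$. Put $w=-\log m_k$, $y_1=\log R_k$, $y_2=-\log L'$ and $y_3=\log R'$. Then $y_1$, $\xi_k$ and $(y_2,y_3)$ are independent, and
\[
\log(P_k/L_n)=y_1\vee(w+y_2),\qquad\log R_n=y_3+(y_1-w-y_2)^+ .
\]
On the event $\{\lfloor y_1\rfloor=i,\ \lfloor y_2\rfloor=j\}$ these are at least $i\vee x_j$ and $y_3+l$ respectively, where
\[
x_j=(j+w)^+,\qquad l=(i-\lceil x_j\rceil-1)^+,\qquad\text{so that}\quad 0\le i-l\le(i\wedge x_j)+2 .
\]
As functions of the lengths of the two pieces, $\tP(\lfloor y_1\rfloor=i)$ and $\tE[G(y_3+l);\lfloor y_2\rfloor=j]$ have generating series $U_iV$ and $B_lV_j$, for fixed $l$. Condition on $\xi_k$, whose law does not depend on $k$, and sum over $k$. This gives
\begin{equation}\label{master}
\tE[g(R_n)\delta_n(K)]\le\tE\sum_{i,j\ge0}h_0(Ke^{i\vee x_j})\,[z^{n-1}](U_iV_jA_l),
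\end{equation}
where now $w=-\log m_0$, and $[z^{n-1}]$ extracts a coefficient. We shall also use the following consequence of H\"older's inequality and $\bar m_0(1)\le2$:
\begin{equation}\label{interp}
\bar m_0(1+\eta)\le2\,\bar m_0(r)^{\eta/(r-1)}\qquad(0<\eta\le r-1).
\end{equation}

\emph{Assume (H1).} Let $0<\eta\le p-1$ and $\eps=\eta/4$. By Lemma \ref{Lins}(ii), the coefficient in \eqref{master} is at most
\[
Ce^{b(x_j-j)+\eps(i+j)}\tilde a_n\le C(1\vee m_0^{-\beta})e^{\eps(i+j)}\tilde a_n .
\]
Also $h_0(Ke^{i\vee x_j})\le K^{-\eta}\bar m_0(1+\eta)e^{-\eta(i+j+w)/2}$. Sum over $i,j$ and return to the measure $\PP$. Then \eqref{master} is at most
\[
CK^{-\eta}\tilde a_n\,\E\big[(1\vee m_0^{-p/2})\,\bar m_0(p)^{\eta/(p-1)}\big].
\]
For small $\eta$ the expectation is finite, by H\"older's inequality, (H1) and $\E\bar m_0(p)<\infty$. So \eqref{goal} holds for large $K$.

\emph{Assume (H2).} By Lemma \ref{Lins}(i), the coefficient is at most $Ce^{\beta(i\wedge x_j)}\tilde a_n$. Each integer equals $\lfloor x_j\rfloor$ for at most $2+\log^+m_0$ values of $j$. Moreover $\sum_{q\ge0}e^{\beta q}(1\wedge xe^{-q})\le Cx^\beta$ for $x\ge0$. So the double sum in \eqref{master} is at most
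\[
C\tilde a_n(2+\log^+m_0)\sum_{q\ge0}e^{\beta q}h_0(Ke^q)\le CK^{-\beta}\tilde a_n(2+\log^+m_0)\,\bar m_0(1+\beta).
\]
Let $\sigma^2=\E_\xi W_1^2$. Then $\sigma^2\ge1\vee m_0^{-1}$, since $Z_1$ is an integer with mean $m_0$. With \eqref{interp} for $r=2$, this gives
\[
m_0^{1-p}(2+\log^+m_0)\,\bar m_0(1+\beta)\le C\sigma^{2(p-1)}\sigma^{2\beta}=C\sigma^p .
\]
The right side is $\PP$-integrable by (H2), so again \eqref{goal} holds for large $K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C5}]
Under (H2), $\phi(x)\asymp x^{p/2}$ for $x\ge1$. So \eqref{order} becomes
\[
r_n\asymp\E^{(s_*)}\big[L_n^{\,s_*-p+1}R_n^{\,s_*-p/2}\big],
\]
and both factors in the bracket are at most $1$. Let $v=\E^{(s_*)}S_1$.

If $\E m_0^{-p/2}\log m_0>0$, then $s_*=p/2$ and $v>0$, so $\inf_nL_n>0$ a.s. If $\E m_0^{1-p}\log m_0<0$, then $s_*=p-1$ and $v<0$, so $R_n$ is tight. In both cases $r_n\asymp1$.

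In all other cases $v\ge0$: by minimality if $s_*>p-1$, and by assumption if $s_*=p-1$. If $s_*<p/2$, use that $R_n\to\infty$ in probability. If $s_*=p/2$, then $v=0$ and $L_n\to0$. Either way $r_n\to0$.

In the setting of (ii), the expectation equals
\[
\sum_{k=0}^n\int e^{-(p/2-s_*)y}u_k^*(dy)\int e^{-(s_*-p+1)y}v_{n-k}^*(dy),
\]
where $u^*,v^*$ refer to $\PP^{(s_*)}$. Lemma \ref{Lrw} gives the stated orders.
\end{proof}

\subsection{A counterexample}
The idea is to include, at infinitely many scales, generations in which the survival probability of a particle is far smaller than its mean number of children.

\begin{proof}[Proof of Theorem \ref{T4}(c)]
The states are $+,-,1,2,\dots$. In state $+$ a particle has two children. In state $-$ it has $0$ or $1$ child, each with probability $1/2$. In state $i\ge1$ it has $4^{x_i}$ children with probability $8^{-x_i}$, and none otherwise. The positive integers $x_i$, with $x_{i+1}\ge2x_i$, will be chosen inductively. Set
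\[
q(+)=2,\qquad q(-)=1,\qquad q(i)=2^{-i}/x_i ,
\]
and let the law of $\xi_0$ be proportional to $\nu=m_0^{p/2}q$. Then $\Lambda(p/2)<\infty$ and $\E m_0^{-p/2}\log m_0=0$. By strict convexity, $\E\log m_0>0$ and $\Lambda(p-1)<1$. In state $i$ we have $m_0=2^{-x_i}$ and $\E_\xi W_1^p=8^{(p-1)x_i}$. Since $3(p-1)<p/2$, \eqref{GL} holds. We show that $\liminf d_n/a_n=0$.

\emph{Truncation.} Both $d_n$ and $a_n$ are integrals over $n+1$ states, the last of which enters through $\phi$. Their ratio is unchanged if we integrate against the unnormalized measure $\nu$, and we do so. Let $\phi_j,d_n^{(j)},a_n^{(j)}$ be obtained by restricting all states to $\{+,-,1,\dots,j\}$. Let $\QQ_j$ denote law and expectation for the i.i.d.\ environment on this set with weights proportional to $q$. The total weight $\omega_j$ lies in $[3,4]$, and the walk $\log_2P_n$ has drift $2^{-j}/\omega_j>0$ under $\QQ_j$.

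By Jensen's inequality and the law of large numbers, there is $c_j\in(0,\infty)$ with $\phi_j(k)\le c_jk^{p/2}$ and $\phi_j(k)\sim c_jk^{p/2}$. By H\"older's inequality, $\E_\xi W_n^{p/2}\le\pi_n^\beta$, where $\pi_n=\PP_\xi(Z_n>0)$. Hence $d_n^{(j)}\le c_j\omega_j^n\QQ_j[\pi_n^\beta]$ and $a_n^{(j)}\sim c_j\omega_j^n\QQ_j[L_\infty^\beta]$. With $\pi_\infty=\lim\pi_n\le L_\infty=\lim L_n$, we get
\begin{equation}\label{ratio}
\limsup_{n\to\infty}\frac{d_n^{(j)}}{a_n^{(j)}}\le\frac{\QQ_j[\pi_\infty^\beta]}{\QQ_j[L_\infty^\beta]}.
\end{equation}

\emph{The right side of \eqref{ratio} tends to $0$.} Let $D_i$ be the event that the first state in $\{i,i+1,\dots\}$ to occur is $i$, and that until then the walk stays within $x_i/2$ of its starting point. If $x_i$ is large enough, given $x_1,\dots,x_{i-1}$, then $\QQ_j(D_i)\ge c_0$ for all $j\ge i$, with an absolute constant $c_0>0$. Indeed, such a state occurs within $2^{i-3}x_i$ steps with probability bounded below, and it equals $i$ with probability at least $1/2$. The preceding steps are governed by $\QQ_{i-1}$, and their total drift is at most $x_i/12$. So the law of large numbers applies.

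Under $\QQ_j$, the environment after the first time at which $P_n=L_\infty$ is independent of $L_\infty$, and has law $\QQ_j(\,\cdot\mid L_\infty=1)$. Under this conditional law the walk hits each level $2x_i$, since its upward steps equal $1$. Let $D_i'$ be the event that $D_i$ occurs starting from that hitting time. The function $H(y)=\QQ_j(\log_2L_\infty\ge-y)$ is a multiple of the renewal function of the descending ladder heights, so it is subadditive. By the strong Markov property, for $i\le j$ the probability of $D_i'$, given the path up to the hitting time, is at least
\[
c_0H(x_i/2)/H(2x_i)\ge c_0/4 .
\]
The event $D_i'$ is decided by the time the walk reaches $2x_{i+1}$. So the probability that no $D_i'$ with $j/2\le i\le j$ occurs is at most $(1-c_0/4)^{j/2}$.

On $D_i'$, state $i$ occurs in the original environment at a time $k$ with $P_k\le2^{5x_i/2}L_\infty$. Then $\pi_\infty\le8^{-x_i}P_k\le2^{-x_i/2}L_\infty$. As $x_i\ge i$, the right side of \eqref{ratio} is at most
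\[
\eta_j:=(1-c_0/4)^{j/2}+2^{-\beta j/4}.
\]

\emph{Choice of the sequence.} Given $x_1,\dots,x_j$, choose $n_j\ge j$ with $d_{n_j}^{(j)}\le2\eta_ja_{n_j}^{(j)}$. By subadditivity, $d_n-d_n^{(j)}$ is at most the integral of $P_n^{1-p}\bar m_n(p)$ over the sequences containing a state larger than $j$. For fixed $n$ this tends to $0$ as $x_{j+1}\to\infty$, uniformly in the later $x_i$. So we can take $x_{j+1}$ large enough for the previous step and also to ensure $d_{n_j}\le2d_{n_j}^{(j)}$. Then $d_{n_j}\le4\eta_ja_{n_j}$ and $\eta_j\to0$. By Lemma \ref{Ld}, \eqref{order} fails.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AIPR} G. Alsmeyer, A. Iksanov, S. Polotsky, U. R\"osler, Exponential rate of $L_p$-convergence of intrinsic martingales in supercritical branching random walks, arXiv:0903.3935 (2009).
\bibitem{As} S. Asmussen, Convergence rates for branching processes, Ann. Probab. 4 (1976), 139--146.
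\bibitem{BD} D. Buraczewski, P. Dyszewski, Precise large deviation estimates for branching process in random environment, arXiv:1706.03874.
\bibitem{Bu} D. L. Burkholder, Distribution function inequalities for martingales, Ann. Probab. 1 (1973), 19--42.
\bibitem{Fe} W. Feller, An Introduction to Probability Theory and Its Applications, Vol. II, 2nd ed., Wiley, 1971.
\bibitem{GKV} J. Geiger, G. Kersting, V. A. Vatutin, Limit theorems for subcritical branching processes in random environment, Ann. Inst. H. Poincar\'e Probab. Statist. 39 (2003), 593--620.
\bibitem{GM} C. M. Goldie, R. A. Maller, Stability of perpetuities, Ann. Probab. 28 (2000), 1195--1218.
\bibitem{GL} Y. Guivarc'h, Q. Liu, Propri\'et\'es asymptotiques des processus de branchement en environnement al\'eatoire, C. R. Acad. Sci. Paris S\'er. I 332 (2001), 339--344.
\bibitem{HL} C. Huang, Q. Liu, Convergence in $L^p$ and its exponential rate for a branching process in a random environment, Electron. J. Probab. 19 (2014), no. 104, 1--22; arXiv:1011.0533.
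\bibitem{Iy} T. Iyer, Growth scales and uniform integrability of branching processes in varying environments, arXiv:2607.05332 (2026).
\bibitem{La} R. Lata\l a, Estimation of moments of sums of independent real random variables, Ann. Probab. 25 (1997), 1502--1513.
\bibitem{LPP} R. Lyons, R. Pemantle, Y. Peres, Conceptual proofs of $L\log L$ criteria, arXiv:math/0404083, Section 7.
\bibitem{Sp} F. Spitzer, A combinatorial lemma and its application to probability theory, Trans. Amer. Math. Soc. 82 (1956), 323--339.
\bibitem{St} C. Stone, A local limit theorem for nonlattice multi-dimensional distribution functions, Ann. Math. Statist. 36 (1965), 546--551.
\bibitem{Ta} D. Tanny, A zero-one law for stationary sequences, Z. Wahrsch. Verw. Gebiete 30 (1974), 139--148.
\bibitem{WH} X. Wang, C. Huang, Convergence of martingale and moderate deviations for a branching random walk with a random environment in time, arXiv:1504.01181.
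\bibitem{XWL} S. Xiao, Y. Wei, Y. Li, Quenched $L^\alpha$ convergence rates for a supercritical multi-type branching process in random environments, arXiv:2612.06723 (2026).
\end{thebibliography}
\end{document}
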